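# Optimal learning of parity by extremal dynamics and negative feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the model of Bak and Chialvo, only the most strongly driven neuron in a layer fires, and active synapses are depressed after a mistake. Their simulations gave a learning time of about $I^{1.4}$ for the parity of $N$ bits, where $I=2^N$ is the number of patterns. We prove that the same two rules, in a different geometry, learn in a time logarithmic in $I$. One network with $O(N^2)$ synapses learns the parity of any unknown subset of the bits with at most $N+4$ mistakes, and in at most $2N+8$ random presentations on average. This holds for every choice of initial strengths in the unit interval. Each change of task costs at most $N$ further mistakes. The number of mistakes is optimal to within four, the time to within an additive $O(\log N)$ among all rules that learn only from mistakes, and the size to within a factor $O(\log N)$. Polynomial mistake bounds survive arbitrary initial strengths and bounded noise.

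## I. Introduction

Minsky and Papert, in *Perceptrons* [1], made parity the standard example of a task that is easy to state and hard for a network. Changing any one input changes the answer, so similar patterns are a poor guide to one another. In the measurements of Tesauro and Janssens [2], back-propagation needed a time of order $4^N=I^2$.

Bak and Chialvo [3,4] proposed a much simpler mechanism. Activity goes to the neuron with the largest input, and a wrong answer weakens every synapse that took part. For parities of up to six bits they found a learning time growing as $I^{1.4}$, which is still exponential in $N$. Related work added counters to the synapses [5] or a Hebbian term [6], and examined the role of the layer sizes [7]. We know of no proof that depression alone can learn parity in a time polynomial in $N$.

More is known about gradient methods, for which the initial weights are decisive. A perturbed gradient descent from Gaussian weights fails on large parities [8]. The full parity can be learned from random $\pm1$ weights, but not if these are perturbed too much [9]. Abbe and Sandon [10] showed that stochastic gradient descent can emulate any efficient learning algorithm, and so learn all parities in polynomial time, from specially constructed initial weights. Goel et al. [11] obtained an emulation with shared random weights, using restarts and a validation set. We take from Ref. [10] the idea of keeping the state of an algorithm in the weights and letting the rest of the network act as a circuit.

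Here there is no gradient, no strength can be preset or protected, and no strength ever increases. A synapse that transmits stored information during a mistake is itself altered. We show that these restrictions cost at most four mistakes in the life of the network.

**Theorem 1.** *For each $N$ there is a network with $O(N^2)$ neurons and synapses, governed by extremal dynamics and depression by a fixed amount $\delta$, with the following properties for all initial strengths in $(0,\delta)$.*

*(a) On any sequence of $K$ parity tasks, with unannounced changes of task and inputs in any order, it makes at most $KN+4$ mistakes.*

*(b) With independent uniform inputs, it is correct on all $2^N$ patterns after at most $2N+8$ presentations on average.*

The choice $\delta=1$, with strengths uniform between 0 and 1, is that of Ref. [4]. Our wiring, unlike theirs, is designed. It depends on $N$ but not on the task.

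Section II sets out the task and the limits on any learner. Sections III and IV show how punishment produces logic and memory. Section V proves Theorem 1 and treats arbitrary initial strengths and noise.

## II. The problem

### A. What has to be learned?

A *task* is an unknown vector $a\in\{0,1\}^N$. The correct answer to an input $x\in\{0,1\}^N$ is $a\cdot x \bmod 2$. The benchmark of Ref. [4] is $a=(1,\dots,1)$. We require one network to handle all $2^N$ tasks, so that the answer cannot be built into it.

In each trial the learner receives an input, answers, and is punished if it is wrong. A learner is *mistake-driven* if its state changes only upon punishment. The *learning time* is the number of trials until it is correct on every input.

### B. How well could any learner do?

**Mistakes.** Present the $N$ unit vectors to a deterministic learner and declare each answer wrong. These verdicts are consistent with a parity task. Repeating the procedure forces $KN$ mistakes on $K$ tasks.

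**Time.** *For $N\ge2$, a uniformly random task and independent uniform inputs, every mistake-driven learner has mean learning time at least*
$$2N-4\log_2N-12. \tag{1}$$

To prove this, fix the learner's random choices, including its initial strengths. Its answers then form a function $f_u$ determined by the list $u$ of inputs on which it has erred. Let $e(u,a)$ be the fraction of inputs on which $f_u$ is wrong for task $a$. Parseval's identity gives
$$\sum_a\,[1-2e(u,a)]^2=1 .$$
Call $(u,a)$ *informed* if $|1-2e(u,a)|>1/N$. For each $u$, fewer than $N^2$ tasks give an informed pair. A solved task is informed. Let $\tau$ be the number of mistakes made before the pair first becomes informed.

In an uninformed state, the next mistake is uniform on the $2^Ne$ wrong inputs. Each has probability at most $2^{1-N}/(1-1/N)$. Since $(1-1/N)^{-N}\le4$, a given list of length $k\le N$ with no informed proper prefix has probability at most $4\cdot2^{k(1-N)}$. Summing over the $2^{kN}$ lists, and over fewer than $N^2$ tasks of probability $2^{-N}$ for each list, gives
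$$P(\tau=k)\le4N^2\,2^{k-N}.$$
Put $k_0=N-\lceil\log_2(8N^2)\rceil$. Then $P(\tau\le k)\le2^{k-k_0}$, and summing $P(\tau>k)$ over $0\le k<k_0$ gives
$$\langle\tau\rangle\ge k_0-1\ge N-2\log_2N-5 .$$
Each uninformed state lasts $1/e\ge2N/(N+1)$ trials on average. Multiplying the two bounds gives Eq. (1).

**Size.** Raz [12, Theorem 1] proved that for each $c<1/20$ there is an $\alpha>0$ with the following property. Any learner, modelled as a branching program, with at most $cN^2$ bits of memory and at most $2^{\alpha N}$ uniform examples identifies a random parity with probability $O(2^{-\alpha N})$.

Given its initial strengths, a network with $S$ synapses and fixed $\delta$ has at most $(T+1)^S$ states during $T$ trials. If it learns with probability at least $1/2$ in a polynomial time $T$, then $S\log_2(T+1)>N^2/25$ for large $N$. Hence $S=\Omega(N^2/\log N)$.

## III. The model

### A. Pool geometry

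There are $N$ input neurons and a bias neuron that is always active. The other neurons are divided into *pools*, within which they compete. The geometry specifies which synapses exist and the fixed order in which the pools are visited. The last pool is the output. Let $w_{ji}$ be the strength of the synapse from $i$ to $j$. Write $s_i=1$ if neuron $i$ has fired in the current trial, and $s_i=0$ otherwise.

A trial has four steps:

i) All activity is erased. The bias fires, as does each input neuron with $x_i=1$.

ii) The pools are visited in order. At each visit, the neuron of the pool with the largest input $h_j=\sum_iw_{ji}s_i$ fires. Ties go to the first neuron of the pool.

iii) If the winner in the output pool is correct, no strength changes.

iv) Otherwise every synapse is updated by $w_{ji}\to w_{ji}-\delta s_js_i$.

With one hidden pool and full connections between successive layers, this is the parity network of Ref. [4]. We use many sparsely connected pools, each with a first neuron $p$ and a second neuron $q$. Some are visited twice in a trial; Sec. IV C removes this feature at a cost in size. An absent synapse contributes zero, and strengths are not renormalized, so they can become negative. Only the strengths carry information between trials.

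The *age* $t$ of the network is the number of punishments it has received. Until Sec. V C, the initial strengths are arbitrary numbers in $(0,\delta)$. One depression therefore makes a strength negative for good.

### B. Gates made by punishment

A *gate* is a pool that is visited once and whose neuron $q$ receives no synapses. Its *value* is $s_p$, which equals 1 exactly when $h_p\ge0$. A gate whose strengths are all positive has value 1. A gate whose strengths are all negative computes the NOR of its presynaptic neurons.

Call a gate *ordinary* if its presynaptic neurons are the bias or the $p$ neurons of gates visited earlier.

**Lemma 1.** *(a) At age 0 every gate has value 1. At every age $t\ge1$, every ordinary gate computes NOR.*

*(b) Suppose a gate has a single synapse, from a neuron that fires in at least one of the first two punished trials. Then it computes NOT at every age $t\ge2$.*

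*Proof.* At age 0 all strengths are positive, so the $p$ neuron of every gate fires. The first punishment therefore depresses every synapse of every ordinary gate. In (b), the gate has value 1 while its strength is positive. The strength thus becomes negative at the first punished trial in which the presynaptic neuron fires. ∎

NOR gates with at most two inputs can implement any Boolean circuit with a constant-factor increase in size. The first mistake thus sets up a whole circuit, whatever its depth, and later mistakes cannot damage it.

### C. A clock and a copy of the input

Take a chain of gates $C_1,C_2,\dots$, each with one synapse. That of $C_1$ comes from the bias, and that of $C_{k+1}$ from the $q$ neuron of $C_k$. Then

*$C_k$ has value 1 exactly when $t<k$.*

For $k=1$ this is Lemma 1(a). If it holds for $k$, the synapse of $C_{k+1}$ is inactive before age $k$ and active from then on. It is still positive at age $k$, and the next punishment makes it negative. This proves the claim for $k+1$.

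The inputs need care, because an input neuron may stay silent through many mistakes. For each $i$ we use two pools. The first is a gate $A_i$ with one synapse, from input $i$. The second, $B_i$, also has one synapse, which goes from input $i$ to its $q$ neuron.

Both strengths change sign at the first punishment with $x_i=1$. Before it, $A_i=1$ and the $q$ neuron of $B_i$ fires exactly when $x_i=1$. After it, $A_i=1-x_i$ and the $p$ neuron of $B_i$ always fires.

In particular, the $p$ neuron of $B_i$ fires in one of the first two punished trials. Let it feed a gate $G_i$ with one synapse. By Lemma 1(b), at every age $t\ge2$,
$$x_i=G_i\vee\neg A_i . \tag{2}$$
Ordinary gates can therefore use both the clock and the true input.

## IV. Remembering through depression

### A. A rewritable bit

A *latch* is a pool whose neurons each receive two synapses. One comes from the bias. The other, the *veto*, comes from the first neuron of an ordinary gate, called $V_p$ for neuron $p$ and $V_q$ for neuron $q$. The latch is visited twice, once before these two gates and once after them.

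Let $D$ be the strength of the bias synapse onto $p$ minus that onto $q$. Neuron $p$ wins the first visit exactly when $D\ge0$. In that case we say that the latch holds 1, and otherwise that it holds 0.

**Lemma 2.** *At all times $-\delta\le D<\delta$. After a punishment, the first visit is won by the neuron that lost the second visit of the punished trial.*

*Proof.* Initially $|D|<\delta$. If the two visits have different winners, both bias synapses are depressed and $D$ is unchanged. The first winner, which lost the second visit, then wins again.

If $p$ wins both visits, $D$ moves from $[0,\delta)$ to $[-\delta,0)$, and $q$ wins next. If $q$ wins both, $D$ moves from $[-\delta,0)$ to $[0,\delta)$, and $p$ wins next. ∎

To write a bit, it is enough to control the second visit. The vetoes acquire this control during the first four mistakes.

**Lemma 3.** *Suppose $V_p=V_q=1$ at ages 0 to 3. If $V_p=b$ and $V_q=1-b$ in a punished trial at age $t\ge4$, then the latch afterwards holds $b$.*

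*Proof.* By Lemma 2, each neuron of the latch fires in at least one of any two consecutive punished trials. Each veto is therefore depressed at least twice in the first four punishments. From then on its strength $w$ is below $-\delta$.

If $b=1$, then at the second visit $h_p-h_q=D+w<0$, so $p$ loses. If $b=0$, then $h_p-h_q=D-w>0$, so $q$ loses. Lemma 2 gives the result. ∎

The latch is read by a gate with a single synapse from $p$, visited between the two visits of the latch. Since $p$ fires in one of the first two punished trials, Lemma 1(b) applies. From age 2 on, this *reader* gives the complement of the stored bit.

### B. Any mistake-driven learner

A *machine* has a state $z\in\{0,1\}^m$, initially $z_0$. On input $x$ it answers $H(z,x)$. If punished it moves to $U(z,x)$, and otherwise it stays where it is. The correct answer need not be supplied, since after a mistake it is $1-H(z,x)$.

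**Theorem 2.** *Suppose $H$ and $U$ are computed by a Boolean circuit with $L$ two-input gates. There is a network with $O(L+m+N)$ neurons and synapses which, for all initial strengths in $(0,\delta)$, answers 0 until its fourth punishment and then gives exactly the answers of the machine started in $z_0$.*

*Proof.* Use $m$ latches. Visit the pools in this order:

i) the clock $C_1,\dots,C_5$ and the pools $A_i,B_i,G_i$;

ii) the latches, and then their readers;

iii) a circuit of ordinary gates;

iv) the latches again;

v) the output pool.

The circuit recovers $x$ by Eq. (2). It sets $z=z_0$ if $C_5=1$, and otherwise takes $z$ from the readers. For latch $l$ it computes
$$V_p=C_4\vee U_l(z,x),\qquad V_q=C_4\vee\neg U_l(z,x).$$
It also computes $\neg C_4\wedge H(z,x)$. The output pool is an ordinary gate fed by this last value, with $p$ meaning the answer 0 and $q$ the answer 1.

At age 0 all gates have value 1, so $V_p=V_q=1$ and the answer is 0. At ages 1 to 3 the same holds because $C_4=1$, whatever the values of the readers and the $G_i$. Lemma 3 therefore applies.

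At age 4 the network answers $H(z_0,x)$, and a punishment stores $U(z_0,x)$. At later ages it reads the stored state $z$, answers $H(z,x)$, and stores $U(z,x)$ if punished. ∎

An algorithm with a worst-case mistake bound keeps that bound if it ignores the trials it gets right [13]. Thus, if a deterministic polynomial-time algorithm learns a class with a polynomial mistake bound $M$, a network of polynomial size learns it with at most $M+4$ mistakes.

### C. Doing without loops

For a single task, the second visit can be avoided.

*If the machine makes at most $M\ge1$ mistakes on each task, there is a feed-forward network of size $O(M(L+m+N))$, with every pool visited once, that makes at most $M+2$.*

Use a clock of length $M+3$ and copies $0,\dots,M$ of the circuit. The network answers 0 at ages 0 and 1, and uses the answer of copy $k$ at age $k+2$. Copy 0 is given the state $z_0$.

Each bit $b$ of the new state computed by copy $k<M$ is passed on by two gates. The first is ordinary, and is wired so that its $q$ neuron fires exactly when either $t=k+2$ and $b=1$, or $t=k+3$. The second has a single synapse, from that $q$ neuron.

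This synapse is inactive before age $k+2$, so it reaches that age positive. The next punishment makes it negative exactly when $b=1$. Throughout age $k+3$ the second gate therefore has the value $1-b$, with $b$ taken from the punished trial. Its complement is fed to copy $k+1$. The network follows the machine from age 2 on, which proves the statement.

## V. Beyond the power law: parity

### A. Elimination that forgets

Gaussian elimination is the classical way to learn parities [14,15]. To follow changing tasks we need a version that works from any state. We obtain it by keeping the younger of two equations at each pivot, a device known in programming folklore as the prefix linear basis.

Vectors and labels are added modulo 2. The state has $N$ rows $(r_i,c_i,n_i)$:

- $r_i$ is a vector whose first 1 is in position $i$, and only its later bits are stored;
- $c_i$ is a one-bit label;
- $n_i$ is a counter of $\lceil\log_2(N+1)\rceil$ bits.

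Every setting of the stored bits is a valid state, and we take $z_0=0$.

The $r_i$ form a basis, so $x=\sum_ig_ir_i$ for unique bits $g_i$. To find them, start with $v=x$ and, for $i=1,\dots,N$, put $g_i=v_i$ and add $g_ir_i$ to $v$. The machine answers
$$H=\sum_ig_ic_i .$$
This is the parity function that takes the value $c_i$ on each $r_i$.

A punishment has the following effect:

i) Each counter is increased by one, unless it is at its maximum.

ii) A travelling triple $(v,y,n)=(x,1+H,0)$ is formed.

iii) The triple passes the rows in the order $i=1,\dots,N$. If $v_i=0$, nothing happens at row $i$. If $v_i=1$, the triple becomes $(v+r_i,\;y+c_i,\;\max(n,n_i))$. At the same time, row $i$ is replaced by the old triple if $n<n_i$.

iv) The triple is discarded.

Each row needs $O(N)$ Boolean gates, so $L$ and $m$ are $O(N^2)$.

**Lemma 4.** *From any state, this machine makes at most $N$ mistakes on a fixed task $a$.*

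*Proof.* Call a row or triple $(v,y,n)$ *true* if $a\cdot v=y$. We show that after $k\le N$ mistakes, exactly $k$ rows have counters below $k$, and all of these rows are true. For $k=0$ there is nothing to prove.

During the $k$th update, call a row or triple *recent* if its counter is below $k$. The maximum of a counter is at least $N$. By induction, exactly $k-1$ rows are recent after step i), and they are true. The travelling triple starts recent and true.

At each encounter in step iii), the row keeps the smaller counter and the triple takes the larger. The number of recent objects thus stays equal to $k$. They also stay true. The new row is one of the two old objects, and the new triple is recent only if it is the sum of two recent objects.

At the end the triple has $v=0$ and $y=1+H+\sum_ig_ic_i=1$. It is not true, so it is not recent. All $k$ recent objects are therefore rows, which completes the induction.

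After $N$ mistakes every row is true. Then $H$ agrees with the task on a basis, and hence on every input. ∎

### B. The learning time

Apply Theorem 2 to this machine. After the first four mistakes, Lemma 4 allows at most $N$ mistakes on each task, whatever state the previous task has left. This proves Theorem 1(a).

At every age the network computes a parity function, namely the zero function before age 4 and $H$ afterwards. Two different parities disagree on exactly half of the inputs. Until the task is learned, each uniform input is therefore a mistake with probability $1/2$. At most $N+4$ mistakes occur, so
$$\langle T\rangle\le2N+8=2\log_2I+8 . \tag{3}$$
This proves Theorem 1(b). ∎

Equations (1) and (3) show that the best mean learning time for these rules is $2N+O(\log N)$. A trial has $O(N^2)$ firing events, so the total activity is also polynomial in $N$. The feed-forward network of Sec. IV C has $O(N^3)$ synapses. It learns one task with at most $N+2$ mistakes and, by the same argument, in at most $2N+4$ trials on average.

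### C. Arbitrary strengths and noise

The condition on the initial strengths only shortens the transient. When a gate or a veto malfunctions during a mistake, the punishment acts on the offending synapse.

**Theorem 3.** *(a) For any $\delta>0$ and any initial strengths in $[-W,W]$, the network of Theorem 1 makes at most $KN+O(N^3(1+W/\delta))$ mistakes on $K$ tasks.*

*(b) Let $\delta=1$, let the initial strengths be independent and uniform in $(0,1)$, and fix $\epsilon<1/4$. At every visit, let arbitrary noise in $[0,\epsilon]$ be added to the input of each neuron, and give the first neuron of each pool a fixed head start $\epsilon$. There is a network with $O(N^2\log N)$ synapses which, with probability at least $1-1/N$ over the initial strengths, makes at most $KN+O(N^3\log N)$ mistakes for all $K$, all inputs and all such noise.*

*Proof of (a).* A gate *fails* if it has value 1 although a presynaptic neuron is active at its visit. In a trial without such a failure, every gate computes NOR, so all clock values are 0. Equation (2) also holds, because $A_i=1-x_i$ and $G_i\le x_i$. The network then answers $H(z,x)$ for the stored state $z$, and applies one veto to each latch as prescribed by $U(z,x)$.

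Call a punished trial *faulty* if a gate fails, or if no gate fails but some latch does not take its prescribed value. We count the faulty trials.

If a gate fails, one of its active synapses has nonnegative strength and is depressed. This happens at most $1+W/\delta$ times per synapse.

In a latch, a punishment either leaves $D$ unchanged or moves it by $\delta$ against the first winner. Hence $|D|\le\Delta=\max(2W,\delta)$, and $D$ never leaves $[-\delta,\delta)$ once it is there. A latch can miss its prescribed value in only two ways.

1. The vetoed neuron wins the second visit. Its veto then has strength at least $-\Delta$, and is depressed. This happens at most $1+(W+\Delta)/\delta$ times per veto.
2. The vetoed neuron loses both visits, but the change in $D$ does not reverse the first winner. Then $D$ lay outside $[-\delta,\delta)$ and $|D|$ falls by $\delta$. This happens at most $2W/\delta$ times per latch.

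With $S$ synapses, the number of faulty trials is therefore $F=O(S(1+W/\delta))$. The faulty trials and the changes of task divide the other mistakes into at most $F+K$ runs. Within a run the network follows the machine, so by Lemma 4 the run has at most $N$ mistakes. The total is at most
$$F+N(F+K), \tag{4}$$
and $S=O(N^2)$ gives (a).

*Proof of (b).* Now $p$ wins exactly when $h_p-h_q+\xi\ge0$, where $\xi\in[0,2\epsilon]$ combines the noise and the head start. A pool with no active synapse still selects $p$.

Call a latch *sound* if, for its initial $D$, the set $D+\mathbb Z$ misses $[-2\epsilon,0)$. Since $D$ changes by integers, noise never affects the first visit of a sound latch. The initial $D$ is uniform modulo 1, so latches are sound independently with probability $1-2\epsilon>1/2$.

Store each bit in an odd number $R$ of latches with common veto gates, and read it through a majority circuit of $O(R)$ gates. By Hoeffding's inequality, the sound copies of a bit fail to form a majority with probability at most $\exp[-2R(1/2-2\epsilon)^2]$. With $R=O(\log N)$, they form a majority for all $O(N^2)$ bits with probability at least $1-1/N$.

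On this event, count only failures of gates and of sound latches as faults. After a punished trial that is not faulty, every majority has its prescribed value. In the count of part (a), the thresholds $0$ and $-\Delta$ are lowered by at most $2\epsilon$, and nothing else changes. Thus $F=O(N^2\log N)$, and Eq. (4) gives (b). ∎

## VI. Conclusion and Outlook

Extremal dynamics and negative feedback do not impose a power law in the number of patterns. They can learn an unknown parity after seeing a vanishing fraction of those patterns, as fast to leading order as any rule that learns from mistakes, and they can relearn as often as the task changes.

The result has definite limits. The elimination procedure is supplied by the wiring, while the strengths and the task are acquired by punishment. About half of the neurons fire in a trial, so the activity is not sparse. The latch uses a fixed $\delta$, and we have not treated the random depression also allowed in Ref. [4]. Nor do we determine the asymptotic learning time of the fully connected three-layer network. Whether a randomly wired network can learn parity in polynomial time under these rules remains open.
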